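\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\bK}{\mathbf K}

\begin{document}
\title{Bott--Chern hypercohomology of minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $K$-equivalent compact complex manifolds have isomorphic double complexes of forms up to squares, with no K\"ahler or algebraic hypothesis. Consequently all Bott--Chern hypercohomology groups, all pages of the Fr\"olicher spectral sequence and the $\ddb$-lemma are bimeromorphic invariants of minimal models, and in particular of non-K\"ahler Calabi--Yau manifolds. We obtain new bimeromorphic invariants of every manifold of non-negative Kodaira dimension. We also show that the $\ddb$-lemma is preserved by isomorphisms in codimension one precisely in dimensions at most five.
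\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The de Rham, Dolbeault, Bott--Chern and Aeppli cohomologies of a compact complex manifold $X$ all come from its double complex of forms $A_X$. So do the Bott--Chern hypercohomology groups $H^k_{BC}(X,\C(p,q))$ of Schweitzer \cite{Sch}. A blow-up adds shifted copies of the cohomology of its center \cite{RYY,Ste2,YY20,YY22}, and therefore most of these groups are not bimeromorphic invariants.

Work on this subject has concentrated on what survives every blow-up. Yang--Yang \cite{YY22} found integers $\spadesuit^k$ and $\clubsuit^k$ for which the contributions of the centers cancel. Stelzig \cite{Ste1} proved that the zigzags of $A_X$ meeting the boundary of the Hodge diamond are invariant. Katzarkov--Lee--Lupercio--Meersseman \cite{KLLM} extended the class of $A_X$ to a homomorphism on an analytic scissors ring, and obtained bimeromorphic invariants from it by dividing out the Lefschetz class. These constructions discard the interior of the diamond.

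The question behind much of this work was whether the $\ddb$-lemma is a bimeromorphic invariant. It is in dimension at most three \cite{YY20}. Liu--Rao \cite{LR} have recently shown that it is not in any higher dimension.

\subsection{Motivation and results}
The counterexamples of \cite{LR} are blow-ups, so they change the canonical divisor. In classification theory one compares models on which the canonical divisor is as small as possible. This suggests the following.

\begin{prob}
Do the full Bott--Chern hypercohomology and the $\ddb$-lemma become bimeromorphic invariants when one restricts to minimal models?
\end{prob}

We answer this affirmatively in all dimensions. Let $\varphi:X\dashrightarrow Y$ be bimeromorphic. A \emph{common resolution} is a manifold $W$ with modifications $u:W\to X$ and $v:W\to Y$ such that $v=\varphi\circ u$. We call $\varphi$ a \emph{$K$-equivalence} if the Jacobian divisors $K_{W/X}$ and $K_{W/Y}$ are equal. This does not depend on $W$.

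\begin{thm}[=Theorem \ref{K}]\label{A}
Let $\varphi:X\dashrightarrow Y$ be a $K$-equivalence of compact complex manifolds.
\begin{enumerate}
\item[(i)] The double complexes $A_X$ and $A_Y$ are isomorphic up to squares. Hence
\[
H^k_{BC}(X,\C(p,q))\cong H^k_{BC}(Y,\C(p,q))\qquad\text{for all }k,p,q,
\]
and $X$ and $Y$ have the same Betti, Hodge, Bott--Chern and Aeppli numbers and isomorphic Fr\"olicher spectral sequences. The $\ddb$-lemma holds on $X$ if and only if it holds on $Y$.
\item[(ii)] There are isomorphisms $H^k(X,\Q)\cong H^k(Y,\Q)$ identifying the Hodge filtrations.
\item[(iii)] Let $f:X\to S$ and $g:Y\to S$ be holomorphic maps to a compact complex space with $f=g\circ\varphi$. Then, for all $p,q$,
\[
Rf_*\mathscr B_X(p,q)\cong Rg_*\mathscr B_Y(p,q),\qquad Rf_*\Omega^p_X\cong Rg_*\Omega^p_Y,
\]
where $\mathscr B(p,q)$ is the Bott--Chern complex.
\end{enumerate}
\end{thm}

We call $X$ \emph{minimal} if $K_X\cdot\Gamma\ge0$ for every rational curve $\Gamma\subset X$. This includes all manifolds with $c_1(X)=0$ in $H^2(X,\mathbb R)$.

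\begin{thm}[=Theorems \ref{min} and \ref{pluri}]\label{B}
The conclusions of Theorem \ref{A} hold for every bimeromorphic map between minimal compact complex manifolds. Moreover, every compact complex manifold $X$ with $H^0(X,mK_X)\neq0$ has a bimeromorphic invariant $\St_m(X)$, which is a combination of zigzags with coefficients in $\Q(\LL^{1/m})$. If $X$ has a smooth model $X_0$ with $|mK_{X_0}|$ base point free, then $\St_m(X)$ is the class of $A_{X_0}$.
\end{thm}

A bimeromorphic map $Y\dashrightarrow X$ is a \emph{contraction} if its inverse contracts no divisor.

\begin{thm}[=Theorem \ref{desc} and Example \ref{sharp}]\label{Cthm}
In dimension $n\le5$, the $\ddb$-lemma passes from $Y$ to $X$ along every contraction $Y\dashrightarrow X$. In particular it is invariant under isomorphisms in codimension one, and a minimal manifold satisfies it as soon as one bimeromorphic model does. For every $n\geq6$ it is not invariant under isomorphisms in codimension one.
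\end{thm}

Thus the $\ddb$-lemma is preserved by all bimeromorphic maps exactly when $n\le3$, by all isomorphisms in codimension one exactly when $n\le5$, and by all $K$-equivalences for every $n$. We do not know whether it descends from an arbitrary model to a minimal one when $n\ge6$; see Problem \ref{open}.

For projective manifolds, the $K$-invariance of Betti and Hodge numbers is due to Batyrev \cite{Bat2}, Kontsevich, Denef--Loeser \cite{DL} and Wang \cite{Wan}. For threefolds one also has Koll\'ar's description by flops \cite{Kol}. The algebraic proofs compute an Euler characteristic by $p$-adic or motivic integration, and then use purity to separate the degrees. On a general complex manifold there is no purity. Nor can one connect two $K$-equivalent $\ddb$-manifolds through a common $\ddb$-resolution: in Example \ref{sharp} no such resolution exists.

We replace purity by uniqueness of direct sum decompositions. The formula we use is Batyrev's stringy formula \cite{Bat1}, and the idea of proving its invariance by weak factorization comes from Borisov--Libgober \cite{BL}. Split Grothendieck groups were used in a similar way by Ekedahl \cite{Eke} for algebraic varieties, and by Stelzig \cite{Ste1} for double complexes. For (iii), where the decomposition theorem is not available, we construct a category containing all Bott--Chern complexes over $S$ in which cancellation holds. The resulting isomorphisms are not canonical, and we do not claim that they respect products.

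The paper is organized as follows. Section \ref{s2} sets up double complexes and their relative version. Section \ref{s3} proves a change of variables formula. Section \ref{s4} constructs the invariants, and Section \ref{s5} contains examples. The cancellation property is proved in Appendix \ref{app}.

\subsection*{Conventions}
\begin{itemize}
\item Manifolds are compact and complex. They are connected, except for centers and strata.
\item $\mathcal A_X$ and $\mathcal D_X$ are the double complexes of sheaves of smooth forms and of currents, and $A_X=\Gamma(X,\mathcal A_X)$.
\item $K(k)$ is the double complex with $K(k)^{p,q}=K^{p-k,q-k}$.
\item $\PP(V)$ is the bundle of lines in $V$, and snc means simple normal crossing.
\item $\LL$ is a variable, and $[m]=(\LL^m-1)/(\LL-1)$ for an integer $m\ge0$.
\end{itemize}

\section{Bott--Chern hypercohomology}\label{s2}

\subsection{Double complexes}
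The Bott--Chern complex $\mathscr B_X(p,q)$ is
\[
\C_X\xrightarrow{(+,-)}\Omega_X^{\bullet<p}\oplus\bar\Omega_X^{\bullet<q},
\]
with $\C_X$ in degree zero, and $H^k_{BC}(X,\C(p,q))$ is its hypercohomology. For a bounded double complex $K$ of vector spaces or sheaves, put
\[
B(K;p,q)=\operatorname{Cone}\bigl(\Tot K\xrightarrow{(+,-)}\Tot K^{<p,\bullet}\oplus\Tot K^{\bullet,<q}\bigr)[-1].
\]
By the Poincar\'e and Dolbeault lemmas, $B(\mathcal A_X;p,q)$ is a complex of fine sheaves quasi-isomorphic to $\mathscr B_X(p,q)$. Write $G^p(K)=K^{p,\bullet}[-p]$ and $\bar G^q(K)=K^{\bullet,q}[-q]$. There are exact sequences
\begin{equation}\label{tri}
\begin{gathered}
0\to G^p(K)[-1]\to B(K;p+1,q)\to B(K;p,q)\to0,\\
0\to\bar G^q(K)[-1]\to B(K;p,q+1)\to B(K;p,q)\to0.
\end{gathered}
\end{equation}
The complex $B(K;p,q)$ is acyclic when $p\gg0$ and $q\ll0$.

Recall that a \emph{square} consists of four copies of $\C$ at the corners of a unit square, joined by isomorphisms. A \emph{zigzag} consists of copies of $\C$ along a staircase, joined by isomorphisms in alternating directions. A zigzag with one vertex is a \emph{dot}. We use the following facts from \cite{Ste1,DGMS}.
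\begin{enumerate}
\item[(Z1)] $A_X$ is a direct sum of squares and finitely many zigzags. The multiplicity $m_\zeta(X)$ of each zigzag $\zeta$ is well defined.
\item[(Z2)] $m_\zeta(X)$ is unchanged when $\zeta$ is reflected by $(p,q)\mapsto(n-p,n-q)$, where $n=\dim X$.
\item[(Z3)] The $\ddb$-lemma holds on $X$ if and only if all zigzags of $A_X$ are dots.
\end{enumerate}
Squares contribute nothing to the cohomologies in Theorem \ref{A}(i). We say that $A_X$ and $A_Y$ are \emph{isomorphic up to squares} if $m_\zeta(X)=m_\zeta(Y)$ for all $\zeta$.

Let $R$ be the free abelian group on zigzags, and put $[X]=\sum m_\zeta(X)\zeta\in R$. The rule $\LL\zeta=\zeta(1)$ makes $R$ a free $\Z[\LL^{\pm1}]$-module.

\subsection{Bott--Chern systems over a base}
Fix a compact complex space $S$. An \emph{$S$-manifold} is a manifold with a holomorphic map to $S$.

\begin{defn}
A \emph{system} $\bK$ on $S$ consists of
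\begin{itemize}
\item objects $G^p\in D^b_{\rm coh}(\OO_S)$ and $\bar G^q\in D^b_{\rm coh}(\bar\OO_S)$ for $p,q\in\Z$, almost all zero;
\item objects $B^{p,q}\in D^b(\C_S)$, zero when $p\gg0$ and $q\ll0$;
\item distinguished triangles in $D^b(\C_S)$
\[
G^p[-1]\to B^{p+1,q}\to B^{p,q}\to G^p,\qquad
\bar G^q[-1]\to B^{p,q+1}\to B^{p,q}\to\bar G^q.
\]
\end{itemize}
A morphism of systems is a family of morphisms, in the respective categories, commuting with all arrows of these triangles. The twist $\bK(k)$ has terms $G^{p-k}[-2k]$, $\bar G^{q-k}[-2k]$ and $B^{p-k,q-k}[-2k]$.
\end{defn}

For an $S$-manifold $f:X\to S$, the columns of $f_*\mathcal A_X$ are $\OO_S$-linear and its rows are $\bar\OO_S$-linear. By \eqref{tri} and Grauert's theorem, it defines a system $\bK(X)$ with
\[
B^{p,q}=Rf_*\mathscr B_X(p,q),\qquad G^p=Rf_*\Omega^p_X[-p].
\]

\begin{lem}\label{detect}
A morphism of systems that is invertible on every $G^p$ and $\bar G^q$ is invertible.
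\end{lem}

\begin{proof}
It is invertible on $B^{p,q}$ when $p\gg0$ and $q\ll0$. The five lemma carries invertibility from any $(p,q)$ to its four neighbors. The componentwise inverse commutes with the triangles.
\end{proof}

\begin{prop}\label{cancel}
There is a free $\Z[\LL^{\pm1}]$-module $M_S$ in which every system has a class $[\bK]$, such that
\[
[\bK\oplus\bK']=[\bK]+[\bK'],\qquad[\bK(1)]=\LL[\bK],\qquad
[\bK]=[\bK']\iff\bK\cong\bK'.
\]
\end{prop}

The proof is given in Appendix \ref{app}.

\section{Geometry of blow-ups}\label{s3}

\subsection{Projective bundle and blow-up formulae}
We need the formulae of \cite{YY22} as isomorphisms of systems. For the individual Bott--Chern complexes, derived versions are proved in \cite{LR}.

\begin{prop}\label{formulae}
Let $V$ be a holomorphic vector bundle of rank $c$ on an $S$-manifold $C$. Then
\[
\bK(\PP(V))\cong\bigoplus_{i=0}^{c-1}\bK(C)(i).
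\]
If $\pi:\tilde X\to X$ is the blow-up of an $S$-manifold along a submanifold $C$ of codimension $c$, then
\[
\bK(\tilde X)\cong\bK(X)\oplus\bigoplus_{i=1}^{c-1}\bK(C)(i).
\]
\end{prop}

\begin{proof}
Let $\rho:\PP(V)\to C$ be the projection and $h$ a closed real $(1,1)$-form representing $c_1(\OO(1))$. The map $\sum h^i\wedge\rho^*$ is a morphism of double complexes of sheaves, linear over $\OO$ on columns and over $\bar\OO$ on rows. On columns it induces the isomorphism
\[
\bigoplus_{i=0}^{c-1}\Omega_C^{p-i}[-i]\cong R\rho_*\Omega^p_{\PP(V)}
\]
of \cite[Appendix B]{YY22}, and on rows its conjugate. Lemma \ref{detect} gives the first formula. Write $\Pi_i:\bK(\PP(V))\to\bK(C)(i)$ for the components of the inverse.

For the second formula, let $j:E\to\tilde X$ be the exceptional divisor and $\rho:E\to C$ its projection. The inclusion $\tau:\mathcal A_X\to\mathcal D_X$ induces an isomorphism of systems, by the Dolbeault lemma for currents and Lemma \ref{detect}. Push-forward of currents therefore defines a morphism
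\[
\Phi=\bigl(\tau^{-1}\pi_*,\ \Pi_1j^*,\dots,\Pi_{c-1}j^*\bigr)
\]
from $\bK(\tilde X)$ to the right-hand side. It suffices to check that $\Phi$ is invertible on each $G^p$, since $\bar G^q$ is treated by conjugation. We may take $S=X$, and then apply the derived direct image.

Let $\mathcal K^p_{X,C}$ be the kernel of the restriction $\Omega^p_X\to\Omega^p_C$, and define $\mathcal K^p_{\tilde X,E}$ likewise. By \cite[Lemma 4.4]{RYY}, the map $\pi^*:\mathcal K^p_{X,C}\to R\pi_*\mathcal K^p_{\tilde X,E}$ is an isomorphism. Both maps
\[
\pi^*:\Omega^p_X\to R\pi_*\Omega^p_{\tilde X},\qquad
\rho^*:\Omega_C^p\to R\rho_*\Omega^p_E
\]
are split injective, the first because $\tau^{-1}\pi_*\pi^*=\mathrm{id}$. Hence, on cohomology sheaves, $j^*$ identifies $\operatorname{coker}\pi^*$ with $\operatorname{coker}\rho^*$. The maps $\Pi_1,\dots,\Pi_{c-1}$ identify the latter with the cohomology of $\bigoplus_{i\geq1}\Omega_C^{p-i}[-i]$. So $\Phi$ is invertible on cohomology sheaves.
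\end{proof}

\begin{defn}
A \emph{measure} is an isomorphism invariant $\mu$ of $S$-manifolds with values in a torsion-free $\Z[\LL]$-module $M$, additive on disjoint unions, such that in the situations of Proposition \ref{formulae}
\begin{equation}\label{meas}
\mu(\PP(V))=[c]\,\mu(C),\qquad\mu(\tilde X)=\mu(X)+([c]-1)\mu(C).
\end{equation}
\end{defn}

We use three measures.
\begin{enumerate}
\item[(M1)] For $S$ a point, $X\mapsto[X]\in R$. Here \eqref{meas} is the theorem of Stelzig \cite{Ste2}.
\item[(M2)] For $S$ a point, the class of $(H^*(X,\Q),F^\bullet)$ in the split Grothendieck group of finite-dimensional graded $\Q$-vector spaces with a finite graded filtration on the complexification. Here $\LL$ raises the degree by two and the filtration by one.
\item[(M3)] For any $S$, $X\mapsto[\bK(X)]\in M_S$, by Propositions \ref{cancel} and \ref{formulae}.
\end{enumerate}
For (M2), the isomorphisms of Proposition \ref{formulae} are rational on de Rham cohomology. They identify the filtrations because, for $q\ll0$, the complex $B(A_X;p,q)$ is quasi-isomorphic to $F^p\Tot A_X$. The group in (M2) is free over $\Z[\LL^{\pm1}]$ by Lemma \ref{KS}. In all three cases, \emph{equal classes imply isomorphic objects}, up to squares in (M1).

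\subsection{Change of variables}
Fix a measure $\mu$. Put $\mathbb F=\bigcup_N\Q(\LL^{1/N})$. Since $M$ is torsion-free, it embeds in $M\otimes_{\Z[\LL]}\mathbb F$. For rational $a\ge1$, set
\[
w(a)=\frac{\LL-1}{\LL^a-1}.
\]

A \emph{pair} $(W,\Delta)$ is an $S$-manifold with an effective $\Q$-divisor $\Delta=\sum(a_i-1)D_i$, where $D=\sum D_i$ is snc. Write $D_J=\bigcap_{j\in J}D_j$ and $D_\emptyset=W$. Following \cite{Bat1}, define
\begin{equation}\label{st}
\St(W,\Delta)=\sum_J\mu(D_J)\prod_{j\in J}\bigl(w(a_j)-1\bigr)\ \in M\otimes\mathbb F.
\end{equation}
As $w(1)=1$, components with $a_i=1$ may be added to $D$ freely. In particular $\St(W,0)=\mu(W)$.

\begin{lem}\label{one}
Let $\pi:W'\to W$ be the blow-up along a submanifold $C$ having normal crossings with $D$. Then
\[
\St(W',K_{W'/W}+\pi^*\Delta)=\St(W,\Delta).
\]
\end{lem}

\begin{proof}
We may assume $C$ connected, of codimension $c$. Let $I=\{i:C\subset D_i\}$. The strict transforms $D_i'$ keep their weights $a_i$, and the exceptional divisor $E$ has weight
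\[
a_0=c-|I|+\sum_{i\in I}a_i.
\]
Put $w_i=w(a_i)$, $t_i=w_i-1$ and $t_J=\prod_{j\in J}t_j$.

Write a set of indices of $D$ as $J=A\sqcup B$, with $A\subset I$ and $B\cap I=\emptyset$. Put $C_B=C\cap D_B$. In coordinates adapted to $C$ and $D$, one sees that $C_B$ has codimension $c-|A|$ in $D_J$. Moreover $D_J'$ is the blow-up of $D_J$ along $C_B$, and $E\cap D_J'$ is the projectivized normal bundle of $C_B$ in $D_J$. When $c=|A|$, this means that the components $C_B$ are deleted and $E\cap D_J'$ is empty. In all cases \eqref{meas} gives
\[
\mu(D_J')=\mu(D_J)+\bigl([c-|A|]-1\bigr)\mu(C_B),\qquad
\mu(E\cap D'_J)=[c-|A|]\,\mu(C_B).
\]
The difference of the two sides of the lemma is therefore
\[
\sum_Bt_B\,\mu(C_B)\sum_{A\subset I}t_A\bigl(w_0[c-|A|]-1\bigr).
\]
Now $\sum_At_A=\prod_{i\in I}w_i$ and $\LL+t_i=\LL^{a_i}w_i$. Hence
\[
\sum_{A\subset I}t_A[c-|A|]
=\frac{\LL^{c-|I|}\prod_{i\in I}(\LL+t_i)-\prod_{i\in I}w_i}{\LL-1}
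=\frac1{w_0}\prod_{i\in I}w_i,
\]
and the inner sum vanishes.
\end{proof}

A bimeromorphic map of pairs $(W_1,\Delta_1)\dashrightarrow(W_2,\Delta_2)$ over $S$ is \emph{crepant} if, on a common resolution $u_i:W\to W_i$,
\[
K_{W/W_1}+u_1^*\Delta_1=K_{W/W_2}+u_2^*\Delta_2.
\]
With our sign for $\Delta$, this is crepancy for $K-\Delta$.

\begin{thm}\label{cov}
If two pairs are related by a crepant map, then $\St(W_1,\Delta_1)=\St(W_2,\Delta_2)$.
\end{thm}

\begin{proof}
Choose a common dense Zariski open subset $U$ of $W_1$ and $W_2$, disjoint from the supports of $\Delta_1$ and $\Delta_2$. By principalization \cite{BM}, finitely many blow-ups outside $U$ make each $W_i\setminus U$ an snc divisor. Their centers can be chosen smooth and with normal crossings with the successive boundaries. By Lemma \ref{one}, we may therefore assume that both $W_i\setminus U$ are snc divisors.

We now apply the weak factorization theorem for compact complex manifolds \cite[Theorem 0.3.1]{AKMW}. It gives manifolds $W_1=V_0,\dots,V_l=W_2$ containing $U$, and an index $i_0$, with the following properties.
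\begin{itemize}
\item Each $V_i\setminus U$ is an snc divisor.
\item Of two consecutive manifolds, one is the blow-up of the other along a smooth center contained in this divisor and having normal crossings with it.
\item The induced map $V_i\to W_1$ is holomorphic for $i\le i_0$, and $V_i\to W_2$ is holomorphic for $i\ge i_0$.
\end{itemize}
In particular all $V_i$ are $S$-manifolds, compatibly with the blow-ups. For $i\leq i_0$, equip $V_i$ with the sum of $K_{V_i/W_1}$ and the pull-back of $\Delta_1$. For $i\ge i_0$, do the same with $(W_2,\Delta_2)$. By crepancy the two definitions agree at $i_0$. These divisors are effective and supported outside $U$, so Lemma \ref{one} applies to every step.
\end{proof}

\section{Construction of bimeromorphic invariants}\label{s4}

\subsection{Minimal models}

\begin{thm}\label{K}
Let $X\dashrightarrow Y$ be a $K$-equivalence over $S$. Then $\mu(X)=\mu(Y)$ for every measure $\mu$. In particular, Theorem \ref{A} holds.
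\end{thm}

\begin{proof}
The map $(X,0)\dashrightarrow(Y,0)$ is crepant. Theorem \ref{cov} gives $\mu(X)=\mu(Y)$ in $M\otimes\mathbb F$, and hence in $M$. The measures (M1), (M2) and (M3) give parts (i), (ii) and (iii) of Theorem \ref{A}. The assertion on the $\ddb$-lemma follows from (Z3).
\end{proof}

The next statement is the classical negativity lemma. We include a proof to show that it needs no global projectivity and involves only rational curves.

\begin{lem}\label{neg}
Let $X$ be minimal and $Y\dashrightarrow X$ bimeromorphic. Then $K_{W/X}\ge K_{W/Y}$ on every common resolution. In particular $Y\dashrightarrow X$ is a contraction.
\end{lem}

\begin{proof}
The divisor $N=K_{W/X}-K_{W/Y}$ pulls back under further modifications, so it suffices to treat one $W$. By \cite{Hir,BM} we may choose $v:W\to Y$ to be a composite of blow-ups with smooth centers. Write $u:W\to X$ for the other map.

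Let $H$ be a combination of the total transforms of the successive exceptional divisors, with rapidly decreasing positive coefficients. Its support is the exceptional locus of $v$, and $H\cdot\Gamma<0$ for every curve $\Gamma$ contracted by $v$.

Suppose that $N$ is not effective. Its negative coefficients occur only on $v$-exceptional divisors. So there is a least $t>0$ with $N+tH\ge0$, and some $v$-exceptional prime divisor $E$ has coefficient zero in $N+tH$.

The divisor $E$ is the strict transform of the projective bundle created by one of the blow-ups. Take a line in a fibre of this bundle through a general point. Its strict transform $\Gamma\subset E$ is a rational curve, contracted by $v$ and not contained in the support of $N+tH$. Since $\OO(N)=v^*K_Y\otimes u^*K_X^{-1}$ and $u(\Gamma)$ is a point or a rational curve,
\[
0\le(N+tH)\cdot\Gamma=-u^*K_X\cdot\Gamma+tH\cdot\Gamma<0.
\]
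This contradiction proves $N\geq0$.

The support of a Jacobian divisor is the exceptional locus. So every $v$-exceptional divisor is $u$-exceptional, which means that $Y\dashrightarrow X$ is a contraction.
\end{proof}

\begin{thm}\label{min}
Every bimeromorphic map between minimal manifolds is a $K$-equivalence, and so satisfies the conclusions of Theorem \ref{A}.
\end{thm}

\begin{proof}
Apply Lemma \ref{neg} to the map and to its inverse.
\end{proof}

\subsection{Pluricanonical invariants}
Smooth minimal models need not exist, and the following construction does not require one. Use the measure (M1), and suppose $H^0(X,mK_X)\ne0$. Resolving the base ideal, choose a modification $W\to X$ such that
\[
|mK_W|=|P_W|+F_W,
\]
where $|P_W|$ is base point free and the fixed part $F_W$ has snc support. Define
\[
\St_m(X)=\St(W,F_W/m).
\]

\begin{thm}\label{pluri}
The class $\St_m(X)$ is independent of $W$ and is a bimeromorphic invariant. If $X$ is bimeromorphic to a manifold $X_0$ with $|mK_{X_0}|$ base point free, then $\St_m(X)=[X_0]$.
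\end{thm}

\begin{proof}
Let $\pi:W'\to W$ be a modification. Pull-back is an isomorphism on $m$-canonical forms. Hence $|mK_{W'}|$ has moving part $\pi^*|P_W|$ and fixed part $\pi^*F_W+mK_{W'/W}$.

It follows that any bimeromorphic map between two pairs of the form $(W,F_W/m)$ is crepant. Theorem \ref{cov} gives the first assertion. For the second, take $W=X_0$ and $F_W=0$.
\end{proof}

Thus the zigzags of $X_0$, and the validity of its $\ddb$-lemma, can be computed on any model on which the pluricanonical system has been resolved.

\subsection{Contractions}
Call a zigzag \emph{admissible} if it lies in the quadrant $p,q\ge0$ and, unless it is a dot, has no vertex at $(0,0)$. Every zigzag of a compact manifold is admissible. Indeed, $\ddb$ vanishes on a zigzag, and a pluriharmonic function on a compact manifold is locally constant.

The admissible zigzags span a free $\Z[\LL]$-submodule $R_0\subset R$. The quotient $R_0/\LL^2R_0$ has a $\Z$-basis consisting of the admissible $\zeta$ for which $\zeta(-2)$ is not admissible.

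The congruence below is a cohomological counterpart of the count of exceptional divisors used by Lin--Shinder \cite{LS}.

\begin{thm}\label{desc}
Let $Y\dashrightarrow X$ be a contraction of $n$-dimensional manifolds. There are smooth models $E_1,\dots,E_s$ of the contracted divisors such that
\begin{equation}\label{cong}
[Y]-[X]\equiv\LL\sum_{j=1}^s[E_j]\pmod{\LL^2R_0}.
\end{equation}
If $n\le5$, then $m_\zeta(X)\le m_\zeta(Y)$ for every zigzag $\zeta$ that is not a dot. In that case the $\ddb$-lemma on $Y$ implies the $\ddb$-lemma on $X$.
\end{thm}

\begin{proof}
Choose a common resolution $u:W\to X$, $v:W\to Y$ such that the exceptional divisor $\sum D_j$ of $u$ is snc. By hypothesis it contains the exceptional divisor of $v$. Theorem \ref{cov} gives
\[
[X]=\St(W,K_{W/X}),\qquad[Y]=\St(W,K_{W/Y}).
\]
For an integer $a\ge2$ we have $w(a)=1/(1+\LL+\dots+\LL^{a-1})$. The denominator is invertible modulo $\LL^2$, and $w(a)-1\equiv-\LL$. Reducing \eqref{st} modulo $\LL^2R_0$, we get
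\[
[X]\equiv[W]-\LL\sum_j[D_j],\qquad
[Y]\equiv[W]-\LL\sum_{D_j\ v\text{-exceptional}}[D_j].
\]
This proves \eqref{cong}.

By \eqref{cong}, we have $m_\zeta(X)\le m_\zeta(Y)$ whenever $\zeta(-2)$ is not admissible. For $\zeta$ not a dot, this is the case if $\zeta$ has a vertex with $p\le1$ or $q\le1$, or a vertex at $(2,2)$. By (Z2), the inequality also holds if $\zeta$ has a vertex with $p\ge n-1$ or $q\ge n-1$, or a vertex at $(n-2,n-2)$.

A non-dot zigzag not covered by these cases lies in $[2,n-2]^2$ and avoids $(2,2)$ and $(n-2,n-2)$. For $n\le4$ this square has at most one lattice point. For $n=5$ each of its edges contains $(2,2)$ or $(3,3)$. So there is no such zigzag, and (Z3) gives the last assertion.
\end{proof}

Together with Lemma \ref{neg}, this proves the positive part of Theorem \ref{Cthm}. Example \ref{sharp} shows that the bound $n\le5$ is optimal for contractions. It leaves the following open.

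\begin{prob}\label{open}
Let $X$ be a minimal manifold of dimension at least six that is bimeromorphic to a $\ddb$-manifold. Does the $\ddb$-lemma hold on $X$?
\end{prob}

\section{Examples}\label{s5}

\subsection{Flops and flips over a non-K\"ahler surface}

\begin{ex}\label{sharp}
By \cite[Main Theorem 1.3]{LR}, there is a $\ddb$-threefold $Z$ containing a smooth connected surface $D$ that fails the $\ddb$-lemma. Let $s$ be the section of $\OO_Z(D)$ defining $D$.

Fix $r\ge1$. Consider the $(r+4)$-fold $\PP(\OO^{r+1}\oplus\OO(D))$ over $Z$, with fibre coordinates $x_0,\dots,x_{r+1}$. It contains the submanifolds
\begin{gather*}
\sigma_0=[1:0:\dots:0],\qquad\sigma_1=[0:1:0:\dots:0],\\
\Lambda=\{x_0=x_1,\ x_{r+1}=sx_0\},\qquad
\ell=\{x_2=\dots=x_{r+1}=0\}\cong\PP^1\times Z.
\end{gather*}
The first three are disjoint, and each is a projective bundle over $Z$. Let $Y$ be the blow-up along them. By \eqref{meas} and (Z3), the $\ddb$-lemma holds on $Y$.

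Let $P\subset Y$ be the strict transform of $\PP^1\times D\subset\ell$, so that $P\cong\PP^1\times D$. We compute its normal bundle along the lines $\PP^1\times\{d\}$.

After blowing up $\sigma_0$ and $\sigma_1$, the normal bundle of $\ell$ is $\OO(-1)^r$ on these lines. The center $\Lambda$ meets $\ell$ transversally along $\{[1:1]\}\times D$. So the final strict transform $\tilde\ell$ is the blow-up of $\ell$ along this locus, and its normal bundle is the pull-back of the previous one. The divisor $P\subset\tilde\ell$ has degree $-1$ on the lines. Therefore $N_{P/Y}$ restricts to $\OO(-1)^{r+1}$ on every line, and
\[
N_{P/Y}\cong\OO_{\PP^1}(-1)\boxtimes F
\]
for a vector bundle $F$ of rank $r+1$ on $D$.

Let $W$ be the blow-up of $Y$ along $P$. Its exceptional divisor is $\PP^1\times\PP(F)$, with normal bundle of degree $-1$ on the first factor. By the Fujiki--Nakano criterion \cite{FN}, $W$ is also the blow-up of a manifold $X$ along a copy of $\PP(F)$ of codimension two. Computing $[W]$ in both ways gives
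\[
[X]+\LL(1+\dots+\LL^r)[D]=[Y]+(\LL+\dots+\LL^r)(1+\LL)[D],
\]
that is,
\[
[X]=[Y]+\sum_{i=2}^r\LL^i[D].
\]

\emph{The case $r=2$.} The sixfolds $X$ and $Y$ are isomorphic in codimension one. The $\ddb$-lemma holds on $Y$ and fails on $X$. Taking products with $\PP^{n-6}$ completes the proof of Theorem \ref{Cthm}.

\emph{The case $r=1$.} The fivefolds $X$ and $Y$ are $K$-equivalent, and both satisfy the $\ddb$-lemma. The map $W\to X\times Y$ is an embedding onto the graph, and $W$ fails the lemma because $[W]=[Y]+\LL(1+\LL)[D]$. Every common resolution is a modification of the graph, and the lemma descends along modifications \cite[Theorem 5.22]{DGMS}. Hence no common resolution satisfies it.
\end{ex}

\subsection{Comparison with earlier invariants}

\begin{ex}
The integers $\spadesuit^k$ and $\clubsuit^k$ of \cite{YY22} compare the cohomology of $B(A_X;1,1)$ with that of $F^1\Tot A_X$ and of $\Tot A_X$. These three complexes coincide on any zigzag in the quadrant $p,q\ge1$. So $\spadesuit^k$ and $\clubsuit^k$ depend only on $[X]$ modulo $\LL R_0$.

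Let $Q$ be a smooth quintic threefold, and $Q'$ a smooth intersection of two cubics in $\PP^5$. Their Hodge diamonds differ only in $h^{2,1}=h^{1,2}$, which equals $101$ and $73$ respectively. Let $N$ be any minimal manifold, K\"ahler or not. By the K\"unneth formula \cite{Ste1}, the classes of $Q\times N$ and $Q'\times N$ agree modulo $\LL R_0$. Thus these manifolds have the same $\spadesuit^k$ and $\clubsuit^k$, and the same zigzags on the boundary of the diamond. Both are minimal, and their third Betti numbers differ by $56$. By Theorem \ref{min} they are not bimeromorphic.
\end{ex}

\begin{ex}
Let $\mathbb I_3$ be the Iwasawa manifold and $T$ a three-dimensional complex torus. Let $T'$ be the blow-up of $T/\{\pm1\}$ at its $64$ singular points, and put $X=\mathbb I_3\times T'$.

The only member of $|2K_X|$ is the sum of the $64$ disjoint divisors $\mathbb I_3\times\PP^2$, so each has weight $3/2$. Since
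\[
(1+\LL+\LL^2)\bigl(w(3/2)-1\bigr)=\LL^{3/2}-\LL-\LL^2,
\]
we obtain
\[
\St_2(X)=[X]+64\bigl(\LL^{3/2}-\LL-\LL^2\bigr)[\mathbb I_3].
\]
This class does not lie in $R$. By Theorem \ref{pluri}, no smooth model of $X$ has trivial bicanonical bundle.
\end{ex}

\appendix
\section{Cancellation}\label{app}

\begin{lem}\label{KS}
Let $\mathcal C$ be an additive category, linear over a field, with finite-dimensional morphism spaces and split idempotents. Let $T$ be an autoequivalence such that $T^kN\not\cong N$ whenever $N\ne0$ and $k\ne0$. Then the split Grothendieck group of $\mathcal C$ is a free $\Z[\LL^{\pm1}]$-module, with $\LL$ acting by $T$. Objects with the same class are isomorphic.
\end{lem}

\begin{proof}
By the Krull--Schmidt theorem \cite{Kra}, every object is a finite direct sum of indecomposable objects with uniquely determined multiplicities. So the group is free abelian on the indecomposables, and the class of an object determines it. The group $\Z$ acts freely on this basis through $T$.
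\end{proof}

\begin{proof}[Proof of Proposition \ref{cancel}]
Morphism spaces in $D^b(\C_S)$ can be infinite-dimensional, so Lemma \ref{KS} does not apply to systems directly. We first pass to a quotient category.

The morphisms of systems that vanish on all $G^p$ and $\bar G^q$ form a two-sided ideal, stable under twisting. In the quotient by this ideal, a morphism space embeds in a finite product of morphism spaces of $D^b_{\rm coh}(\OO_S)$ and $D^b_{\rm coh}(\bar\OO_S)$. These are finite-dimensional, because $S$ is compact and the $\mathcal Ext$ sheaves of bounded coherent complexes are coherent and vanish in sufficiently negative degrees. Let $\mathcal C$ be the idempotent completion of the quotient.

We check the hypothesis on the twist. For an object $(\bK,e)$ of $\mathcal C$, let $\Sigma$ be the finite set of integers $i$ such that $e$ acts nontrivially on some $\mathscr H^i(G^p)$ or $\mathscr H^i(\bar G^q)$. If $\Sigma$ is empty, then $1-e$ is an invertible idempotent on each $G^p$ and $\bar G^q$, and so $e=0$ in $\mathcal C$. Thus $\Sigma$ is nonempty for a nonzero object. Twisting by $k$ translates $\Sigma$ by $2k$, so a nonzero object is not isomorphic to any of its nontrivial twists.

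Let $M_S$ be the split Grothendieck group of $\mathcal C$. It is free over $\Z[\LL^{\pm1}]$ by Lemma \ref{KS}. If $[\bK]=[\bK']$, then $\bK$ and $\bK'$ are isomorphic in $\mathcal C$, and hence in the quotient category. Any morphism of systems representing this isomorphism is invertible on all $G^p$ and $\bar G^q$. By Lemma \ref{detect} it is an isomorphism of systems.
\end{proof}

\end{document}
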